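\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\lat}[1]{\langle#1\rangle}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\title[Automorphisms of generalised Kummer manifolds]{A short proof of the classification of automorphisms of generalised Kummer manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Mongardi, Tari and Wandel, of non-symplectic automorphisms of prime order on generalised Kummer fourfolds and of finite symplectic groups on generalised Kummer manifolds. The non-symplectic case is a count of discriminant forms. The symplectic case comes from comparing the minimum of a lattice with the minimum of its dual, and is settled in each dimension separately. Two entries of the original tables do not occur and a third is a repetition.
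\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The Torelli theorem turns questions about finite automorphism groups of a hyperk\"ahler manifold into questions about its second cohomology lattice. For manifolds of generalised Kummer type these questions were answered by Mongardi, Tari and Wandel \cite{MTW}. Their classification has three parts. It lists the invariant and coinvariant lattices of non-symplectic automorphisms of prime order on fourfolds. It lists the finite symplectic groups on fourfolds, together with their lattices. Finally, it determines the subgroups of $SO(E_8)$ that act symplectically in some dimension.

In the non-symplectic case, \cite{MTW} first treats isometries of $U^4$, using the structure of integral representations of cyclic groups and the classification of $p$-elementary lattices. It then looks for vectors of square six in the resulting lattices. Brandhorst and Cattaneo \cite{BC} later obtained finer results for odd $p$, for all known deformation types, by means of hermitian lattices over cyclotomic rings. In the symplectic case, \cite{MTW} needs to know that the action on the discriminant group is trivial. It then embeds the coinvariant lattice in $E_8(-1)$, and uses the list of stabilisers in $O(E_8)$ and tables of ternary forms. For the triviality it refers to the $K3^{[n]}$ case \cite{Mon3}. Fu, Wang and Zheng \cite{FWZ} have pointed out a gap in that argument and given a new proof for $K3^{[n]}$ type. Symplectic birational maps of Kummer type manifolds are studied in \cite{DMMN}, and a related problem for sigma models on tori in \cite{Vol}.

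The purpose of this note is to prove all three parts directly (Theorems \ref{thm:ns}, \ref{thm:symp} and \ref{thm:e8}). In the non-symplectic case we stay inside $U^3\oplus\lat{-6}$. Its determinant is squarefree, which leaves at most nineteen cases, and we write down an isometry for each. In the symplectic case one inequality (Lemma \ref{lem:key}) places the group in a Weyl group. This gives at once the trivial action on the discriminant group, the coinvariant lattice and its gluing. We need no existence theorem for lattices with given invariants, no hermitian lattices, no embedding into $E_8$ and no tables of forms. The standard results that we do use are stated in Section \ref{sec:prelim}.

Several ideas are borrowed. The passage between automorphisms and isometries is the usual one, as in \cite{MTW}. Packing bounds were applied to coinvariant lattices in \cite{GGOV}. In \cite{FWZ} they are applied to a projected lattice whose short vectors give walls, and Lemma \ref{lem:wall}(b) is the Kummer version of that observation. Griess \cite{Gri} uses Hermite's bound to identify lattices of small rank. The reduction to the stabiliser of a Weyl chamber is classical. What we add is to bound a projected lattice and its dual together, so that determinants cancel and neither the order of the isometry nor its action on the discriminant group matters.

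The statements of \cite{MTW} need a few corrections, which are justified in Remarks \ref{rem:ns}, \ref{rem:symp} and \ref{rem:e8}. These refer to the arXiv text; we have not compared it with the journal version. We do not revisit the geometric models given there for individual cases, or the sketch of the non-symplectic case in higher dimensions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}
For an even lattice $N$ we write $N^*$ for the dual, $A_N=N^*/N$ for the discriminant group and $q_N\colon A_N\to\Q/2\Z$ for the discriminant form. The length $l(A_N)$ is the minimal number of generators. The divisibility of $v\in N$ is the positive generator of $(v,N)$. A cyclic finite quadratic form with value $x$ on a generator is denoted by $[x]$. For a finite group $G\subset O(N)$, the invariant lattice is $T_G(N)=N^G$ and the coinvariant lattice is $S_G(N)=T_G(N)^\perp$.

A root of a definite lattice is a vector of square $\pm2$. Root lattices $R$ are taken positive definite, $W(R)$ is the Weyl group, and $W^+(R)$ is its subgroup of determinant one. If $R$ has rank $r$, then
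\[\widehat R=\{(x,y)\in R^*\oplus R^*(-1): x-y\in R\}\]
is even and unimodular of signature $(r,r)$. Hence $\widehat R\cong U^r$, and it contains $R$ and $R(-1)$ as mutual orthogonal complements.

Besides the elementary theory of gluing and of unimodular lattices \cite[\S1]{Nik}, we use three classical facts.

\begin{itemize}
\item[(L1)] (Milgram, \cite[Appendix 4]{MH}.) The Gauss sum $\sum_x e^{\pi i q(x)}$ of a nondegenerate finite quadratic form has argument $2\pi\sigma(q)/8$ with $\sigma(q)\in\Z/8$. If $N$ has signature $(n_+,n_-)$, then $\sigma(q_N)=n_+-n_-$.
\item[(L2)] An indefinite even lattice of rank at least three with $|\det|<125$ is determined by its signature and discriminant form (\cite[Cor.~1.9.4]{Nik} and \cite[Ch.~15, Thm.~21]{CS}).
\item[(L3)] The successive minima of a positive definite lattice $P$ of rank $r$, measured by squares, satisfy $m_1\cdots m_r\le\gamma_r^r\det P$. Here $\gamma_r^r=1,\frac43,2,4$ for $r=1,2,3,4$ (see \cite{Mart}).
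\end{itemize}
Since $\det P\cdot\det P^*=1$, the last fact gives
\begin{equation}\label{eq:dual}
\min P\cdot\min P^*\le\gamma_r^2\le2\qquad(1\le r\le4).
\end{equation}

\begin{lem}\label{lem:round}
Let $R$ be spanned by $r$ independent roots. Every vector of $R_\R$ is congruent modulo $R$ to a vector of square at most $r/2$.
\end{lem}
\begin{proof}
The Gram--Schmidt vectors of the given basis have square at most $2$. Starting with the last one, reduce each Gram--Schmidt coordinate to absolute value at most $\frac12$.
\end{proof}

\begin{lem}\label{lem:forms}
Let $q$ be a nondegenerate quadratic form on $(\Z/p)^a$. If $p$ is odd, then $q$ is determined by $a$ and $\sigma(q)$. If $p=2$, then one of the following holds:
\begin{itemize}
\item $q=[\frac12]^i\oplus[-\frac12]^j$ and $\sigma(q)=i-j$;
\item $a$ is even, $q=u^{a/2}$ with $u=q_{U(2)}$, and $\sigma(q)=0$;
\item $a$ is even, $q$ is integer valued, and $\sigma(q)=4$.
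\end{itemize}
\end{lem}
\begin{proof}
For odd $p$ there are two nondegenerate quadratic forms over $\mathbb F_p$ in each positive dimension, and their Gauss sums are opposite. The same holds over $\mathbb F_2$ in each positive even dimension, which covers the integer valued forms. If $p=2$ and $q$ is not integer valued, its bilinear form is not alternating and so has an orthogonal basis.
\end{proof}

\begin{lem}\label{lem:glue}
Let $N$ be an even lattice of squarefree determinant, $E\subset N$ a primitive nondegenerate sublattice and $F=E^\perp$. There are finite quadratic forms $h,q',q''$ with
\[q_N=q'\oplus q'',\qquad q_E=h\oplus q',\qquad q_F=-h\oplus q''.\]
\end{lem}
\begin{proof}
The group $H=N/(E\oplus F)$ is isotropic in $A_E\oplus A_F$, it injects into both summands, and $A_N=H^\perp/H$. We may pass to the primary parts at one prime. Then $|A_E||A_F|/|H|^2=|A_N|$ is one or prime, so $H$ maps onto one summand, say $A_E$. Its image in $A_F$ is a copy of $-q_E$ and therefore splits off. If $B$ is the complement of this image, then $H^\perp=H\oplus B$, so $B\cong A_N$.
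\end{proof}

The next lemma is well known (compare \cite[Thm.~1.1]{BC}).

\begin{lem}\label{lem:pel}
Let $g$ be an isometry of prime order $p$ of an even lattice $N$, acting trivially on $A_N$, and let $S$ be its coinvariant lattice. Then $\rk S=m(p-1)$ and $A_S\cong(\Z/p)^a$ with $a\le m$. If $p$ is odd, then $a\equiv m\pmod 2$.
\end{lem}
\begin{proof}
The characteristic polynomial of $g$ on $S$ is a power $\Phi_p^m$ of the cyclotomic polynomial. Each $x\in S^*$ is the projection of some $z\in N^*$, and $x-gx=z-gz\in S$. So $A_S$ is a quotient of $S^*/(1-g)S^*$. This group has order $\Phi_p(1)^m=p^m$ and is killed by $\Phi_p(1)=p$. For odd $p$, the form $(x,gy-g^{-1}y)$ on $S$ is integral and alternating. Its determinant $\pm p^{a+m}$ is therefore a square.
\end{proof}

\subsection{Generalised Kummer manifolds}
A manifold of Kummer $n$ type, $n\ge2$, is a hyperk\"ahler deformation $X$ of the $2n$-dimensional generalised Kummer variety of an abelian surface. A marking identifies $H^2(X,\Z)$ with
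\[L=U^3\oplus\lat{-2n-2}.\]
The kernel of $\mathrm{Aut}(X)\to O(L)$ is finite \cite{BNS}. As in \cite{MTW}, groups and orders of automorphisms always refer to the image in $O(L)$. For a finite group $G$ we write $S_G(X)$ and $T_G(X)$ for its lattices. Averaging shows that $T_G(X)_\R$ contains a K\"ahler class.

\subsection{Monodromy and K\"ahler cone}
The geometric input consists of two theorems, both of which also underlie \cite{MTW}. The first combines \cite[Thm.~8.1]{Huy}, \cite[Thm.~1.3]{Mark} and the computation of the monodromy group in \cite[\S4]{MM} and \cite[Thm.~2.3]{Mon2}.

\begin{thm}\label{thm:torelli}
Every $\omega\in L_\C$ with $\omega^2=0$ and $(\omega,\bar\omega)>0$ spans $H^{2,0}(X)$ for some marked manifold $X$ of Kummer $n$ type. An isometry $g$ of $L$ comes from an automorphism of $X$ if and only if it preserves $\C\omega$, sends some K\"ahler class to a K\"ahler class, preserves the orientation of positive three-spaces, and acts on $A_L$ as multiplication by $\det g$.
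\end{thm}

The second is due to Yoshioka \cite{Yos} for moduli spaces and extends by \cite[Thm.~1.3, Prop.~1.5]{Mon1}. See \cite[Thm.~2.9]{KLM} and \cite[\S4]{Son} for the numerical form.

\begin{thm}\label{thm:cone}
Let $X$ be a marked manifold of Kummer $n$ type. One can identify $L$ with $v^\perp\subset\Lambda:=U^4$, for a primitive vector $v$ of square $2n+2$, so that the following holds. Call a primitive $D\in\NS(X)$ with $D^2<0$ a wall divisor if some $w\in\Lambda\cap(\Q v+\Q D)$ satisfies
\[0\le w^2<(w,v)\le v^2/2.\]
Then the K\"ahler cone is a connected component of the complement, in the positive cone, of the hyperplanes orthogonal to wall divisors.
\end{thm}

We will not have to list the wall divisors, because of the following lemma.

\begin{lem}\label{lem:wall}
Let $S\subset\NS(X)$ be primitive and negative definite.
\begin{itemize}
\item[(a)] If $S_\Q\cap L^*=S$, then $S$ contains no wall divisor.
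\item[(b)] If $S$ contains no wall divisor, then every $y\in S_\Q\cap L^*$ with $y^2\ge-2$ lies in $S$.
\end{itemize}
\end{lem}
\begin{proof}
Write $w\in\Lambda$ as $y+tv$ with $y\in L_\Q$. Then $y$ runs through $L^*$, and $y\in L$ exactly when $t\in\Z$. A vector $w$ as in Theorem \ref{thm:cone} has $0<t\le\frac12$, which proves (a).

For (b), suppose that $y\notin L$ and choose a lift $w$. After adding a multiple of $v$ and possibly changing signs, we have $0<t\le\frac12$. Then
\[-2<w^2<t^2v^2<(w,v)\le v^2/2.\]
As $w^2$ is even, it is nonnegative. So $\Q y$ contains a wall divisor.
\end{proof}

\section{Non-symplectic automorphisms}

In this section $n=2$. We have $q_L=[\frac12]\oplus[-\frac23]$, so (L2) gives two models of $L$:
\[U\oplus U\oplus U\oplus\lat{-6}\qquad\text{and}\qquad U\oplus U\oplus\lat2\oplus A_2(-1).\]
Every isometry $g$ acts on $A_L=\Z/6$ by a sign $\chi(g)$. We write isometries block by block, with a semicolon after the copies of $U$. Apart from $\pm1$, the blocks are the following. Changing the sign of an involution exchanges its two lattices.

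\begin{center}
\begin{tabular}{|c|l|c|c|}\hline
Block & Definition & Coinvariant & Invariant\\\hline\hline
$s$ & swaps the isotropic basis vectors of $U$ & $\lat{-2}$ & $\lat2$\\\hline
$\tau$ & swaps the summands of $U^2$ & $U(2)$ & $U(2)$\\\hline
$r$ & reflection in a root of $A_2(-1)$ & $\lat{-2}$ & $\lat{-6}$\\\hline
$\rho$ & rotation of order three of $A_2(-1)$ & $A_2(-1)$ & $0$\\\hline
$c$ & generator of $W^+(A_2)$ on $\widehat{A_2}=U^2$ & $A_2$ & $A_2(-1)$\\\hline
$\mu$ & $\zeta_3$ on $\Z[\zeta_3]\oplus\mathrm{Hom}(\Z[\zeta_3],\Z)=U^2$ & $U^2$ & $0$\\\hline
$\pi$ & cycles the summands of $U^3$ & rank $4$ & $U(3)$\\\hline
$\varphi$ & $\zeta_5$ on $\bigwedge^2_\Z\Z[\zeta_5]=U^3$ & rank $4$ & rank $2$\\\hline
\end{tabular}
\end{center}

For $\mu$ the action on the second summand is the contragredient one. Let $H_5$ be the lattice with Gram matrix $\left(\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right)$.

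\begin{thm}\label{thm:ns}
A pair $(S,T)$ consists of the coinvariant and invariant lattices of a non-symplectic automorphism $g$ of prime order $p$ of a fourfold of Kummer type, with $\chi(g)=\chi$, if and only if it appears in the following table.
\end{thm}

The numbering is that of \cite[\S3]{MTW}. The integer $d$ is defined in the proof, and the last column gives an example.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}\hline
No. & $S$ & $T$ & $d$ & $g$\\\hline\hline
\multicolumn{5}{|c|}{$p=2$, $\chi=1$}\\\hline
2 & $U^2$ & $U\oplus\lat{-6}$ & 1 & $(-1,-1,1;1)$\\
3 & $U\oplus U(2)$ & $U(2)\oplus\lat{-6}$ & 1 & $(\tau,-1;1)$\\
4.1 & $U\oplus\lat2\oplus\lat{-2}$ & $\lat2\oplus\lat{-2}\oplus\lat{-6}$ & 1 & $(s,-s,-1;1)$\\
4.2 & $U\oplus\lat2\oplus\lat{-2}$ & $\lat2\oplus A_2(-1)$ & 2 & $(s,-1;-1,1)$\\
6.1 & $U(2)\oplus\lat2\oplus\lat{-2}$ & $U(2)\oplus\lat{-6}$ & 2 & $(\tau;-1,r)$\\
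7.1 & $\lat2^2$ & $U\oplus\lat{-2}^2\oplus\lat{-6}$ & 1 & $(-s,-s,1;1)$\\
7.2 & $\lat2^2$ & $U\oplus\lat{-2}\oplus A_2(-1)$ & 2 & $(-s,1;-1,1)$\\\hline\hline
\multicolumn{5}{|c|}{$p=2$, $\chi=-1$}\\\hline
1 & $U^2\oplus\lat{-6}$ & $U$ & 1 & $(-1,-1,1;-1)$\\
2 & $U\oplus U(2)\oplus\lat{-6}$ & $U(2)$ & 1 & $(\tau,-1;-1)$\\
3.1 & $U\oplus\lat2\oplus\lat{-2}\oplus\lat{-6}$ & $\lat2\oplus\lat{-2}$ & 1 & $(s,-s,-1;-1)$\\
3.2 & $U^2\oplus\lat{-6}$ & $\lat2\oplus\lat{-2}$ & 2 & $(-1,-1;1,-r)$\\
4 & $\lat2^2\oplus\lat{-6}$ & $U\oplus\lat{-2}^2$ & 1 & $(-s,-s,1;-1)$\\
5.1 & $\lat2^2\oplus\lat{-6}$ & $\lat2\oplus\lat{-2}^3$ & 2 & $(-s,-s;1,-r)$\\\hline\hline
\multicolumn{5}{|c|}{$p=3$, $\chi=1$}\\\hline
1 & $U^2\oplus A_2(-1)$ & $\lat2$ & 3 & $(\mu;1,\rho)$\\
2 & $U^2$ & $U\oplus\lat{-6}$ & 1 & $(\mu,1;1)$\\
3.1 & $U\oplus U(3)$ & $U(3)\oplus\lat{-6}$ & 1 & $(\pi;1)$\\
3.2 & $U\oplus U(3)$ & $U\oplus\lat{-6}$ & 3 & $(c;1,\rho)$\\
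4.1 & $A_2$ & $U\oplus A_2(-1)\oplus\lat{-6}$ & 1 & $(c,1;1)$\\\hline\hline
\multicolumn{5}{|c|}{$p=5$, $\chi=1$}\\\hline
 & $U\oplus H_5$ & $H_5\oplus\lat{-6}$ & 1 & $(\varphi;1)$\\\hline
\end{tabular}
\end{center}

\subsection{Automorphisms from lattice isometries}

\begin{lem}\label{lem:real}
An isometry $g$ of $L$ of prime order $p$ comes from a non-symplectic automorphism of some marked fourfold if and only if $\det g=\chi(g)$ and its coinvariant lattice $S$ has signature $(2,*)$.
\end{lem}
\begin{proof}
For a non-symplectic automorphism the period lies in $S_\C$ and a K\"ahler class lies in $T_\R$. Together with Theorem \ref{thm:torelli} this gives necessity.

For the converse we choose a period $\omega\in S_\C$ which is an eigenvector of $g$ and is orthogonal to no nonzero vector of $S$. If $p=2$, a very general positive plane in $S_\R$ provides one. If $p$ is odd, the eigenspaces in $S_\C$ are isotropic, and they are mutually orthogonal for the hermitian form $(x,\bar y)$. So one of them contains vectors with $(\omega,\bar\omega)>0$. Its Galois conjugates span $S_\C$, so no nonzero vector of $S$ is orthogonal to all of it, and a very general such $\omega$ will do.

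A fourfold $X$ with period $\omega$ has $\NS(X)=T$. Join a K\"ahler class to its projection to $T_\R$ by a segment. The segment stays in the positive cone, because $S_\R\cap H^{1,1}(X)$ is negative definite. Its pairing with each wall divisor is constant. Hence the projection is a K\"ahler class fixed by $g$. Since $g$ also rotates the plane of $\omega$, it preserves the orientation, and Theorem \ref{thm:torelli} applies.
\end{proof}

Let $g$ be as in the lemma and $\chi=\chi(g)$; note that $\chi=1$ if $p$ is odd. Put $(E,F)=(S,T)$ if $\chi=1$ and $(E,F)=(T,S)$ if $\chi=-1$. Then $E$ is the coinvariant lattice of $\chi g$, which has determinant one and acts trivially on $A_L$. So $\rk E=m(p-1)$ is even, and $A_E=(\Z/p)^a$ as in Lemma \ref{lem:pel}. Lemma \ref{lem:glue} gives
\begin{equation}\label{eq:split}
q_L=q'\oplus q'',\qquad q_E=h\oplus q',\qquad q_F=-h\oplus q''.
\end{equation}
Let $d$ be the order of the group of $q'$. Either $d=1$, or $d=p\le3$ and $q'$ is the $p$-part of $q_L$. The $p$-part of $A_F$ is elementary, and $d^2|\det F|=6|\det E|$. We now list the possible signatures and forms.

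\subsection{The case $\rk E=6$}
Here $E=S$ and $T=\lat{2k}$ with $k>0$, so $A_T$ is cyclic. If $p=2$, then \eqref{eq:split} forces $T=\lat6$. If $p=7$, then $a=m=1$ and $T=\lat{42}$. In both cases the $3$-part of $q_T$ is $[\frac23]$, whereas \eqref{eq:split} requires $[-\frac23]$. So $p=3$, $m=3$ and $a$ is odd. The $3$-part of $A_T$ has length $a+1$ if $d=1$ and $a-1$ if $d=3$. This leaves the single case $(a,d)=(1,3)$, in which $q_S=[-\frac23]$ and $T=\lat2$.

From now on $\rk E\le4$.

\subsection{The case $p=2$}
By Lemma \ref{lem:forms} the possibilities for $E$ are as follows.

\begin{center}
\begin{tabular}{|c|c|l|}\hline
$\chi$ & Signature of $E$ & $q_E$\\\hline\hline
$1$ & $(2,0)$ & $[\frac12]^2$\\\hline
$1$ & $(2,2)$ & $0$,\quad $u$,\quad $[\frac12]\oplus[-\frac12]$,\quad $u^2$,\quad $[\frac12]^2\oplus[-\frac12]^2$\\\hline
$-1$ & $(1,1)$ & $0$,\quad $u$,\quad $[\frac12]\oplus[-\frac12]$\\\hline
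$-1$ & $(1,3)$ & $[-\frac12]^2$,\quad $[\frac12]\oplus[-\frac12]^3$\\\hline
\end{tabular}
\end{center}

If $d=1$, then $a+1\le\rk F$. This removes the three forms of length four and leaves eight cases. If $d=2$, then $q_E$ takes the value $\frac12$, which leaves five cases. In these, $h$ has length one or three and $\sigma(h)=\sigma(q_E)-1$, so Lemma \ref{lem:forms} determines $h$. Thus $q_F$ is determined in all thirteen cases.

\subsection{The case of odd $p$}
By Lemma \ref{lem:pel}, the triple $(p,m,a)$ is one of
\[(3,1,1),\qquad(3,2,0),\qquad(3,2,2),\qquad(5,1,1).\]
By Lemma \ref{lem:forms}, the triple and $d$ determine $q_E$ and $h$, hence $q_F$. For $d=3$ the form $q_E$ must contain $[-\frac23]$. The first two triples have $q_E=[\frac23]$ and $q_E=0$, so this is possible only for the third. We obtain five cases.

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:ns}]
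We have found $1+13+5=19$ cases, and in each we know the signatures and discriminant forms of $S$ and $T$. All determinants have absolute value at most $54$, and all lattices of rank at least three are indefinite. These are therefore determined by (L2). The definite binary lattices have determinant $3$ or $4$, so by reduction they are $A_2$ or $\lat2^2$. The indefinite binary ones have determinant $-1$ or $-4$. They are thus isotropic, with Gram matrix $\left(\begin{smallmatrix}0&k\\k&2b\end{smallmatrix}\right)$ and $0\le b<k\le2$. These are $U$, $U(2)$ and $\lat2\oplus\lat{-2}$, whose discriminant forms differ. So each case gives at most one pair $(S,T)$.

Each of the nineteen isometries in the table has $\det g=\chi(g)$. Its lattices are read off from the blocks, except in three rows.
\begin{itemize}
\item For $(\pi;1)$ we read off $T$, so $S$ has signature $(2,2)$ and $(a,d)=(2,1)$.
\item For $(c;1,\rho)$ we get $S=A_2\oplus A_2(-1)$ and $T=A_2(-1)\oplus\lat2$, so $(a,d)=(2,3)$.
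\item For $\varphi$, the invariant lattice in $U^3$ has determinant $\pm5$ by Lemma \ref{lem:pel}. An even binary lattice has determinant $0$ or $3$ modulo $4$, so the sign is negative. Hence $S$ has signature $(2,2)$.
\end{itemize}
In these three rows the displayed lattices have the required discriminant forms by Lemma \ref{lem:forms} and \eqref{eq:split}. The nineteen rows are pairwise distinct, so they exhaust the cases. Lemma \ref{lem:real} realises each of them.
\end{proof}

\begin{rem}\label{rem:ns}
The tables in \cite[\S3]{MTW} have two more rows. No.~4.2 for $p=3$ has $T=U^2\oplus\lat{-2}$, which is not hyperbolic and cannot occur. No.~5.2 for $\chi=-1$ has $S=A_2(2)\oplus\lat{-2}$ and repeats No.~5.1. Indeed, $(1,-1,0)$, $(2,1,1)$, $(1,1,1)$ is a basis of $\lat2^2\oplus\lat{-6}$ with that Gram matrix.
\end{rem}

\section{Symplectic automorphisms}

Now $n\ge2$ is arbitrary. On a negative definite space we write $|x|^2=-x^2$. The following lemma carries the whole classification.

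\begin{lem}\label{lem:key}
Let $N$ be an even lattice and $G\subset O(N)$ a finite group such that $S=S_G(N)$ is negative definite of rank at most four. Suppose that every $y\in S_\Q\cap N^*$ with $|y|^2\le2$ lies in $S$. Then $S=R(-1)$ for a root lattice $R$, we have $G\subset W(R)$, and $S_\Q\cap N^*=S$.
\end{lem}
\begin{proof}
Let $R(-1)$ be the span of the roots of $S$, so that $W(R)$ acts on $N$ by reflections. Given $g\in G$, choose $f\in W(R)g$ preserving a system of positive roots. We claim that $f=1$.

Suppose not, and put $V=(1-f)N_\Q\ne0$. This is the orthogonal complement in $S_\Q$ of the vectors fixed by $f$. The sum of the positive roots is fixed by $f$ and is orthogonal to no root, so $V$ contains no root of $S$. Let $P$ be the orthogonal projection of $N$ to $V$. Its dual is $P^*=V\cap N^*$. A nonzero $y\in P^*$ with $|y|^2\le2$ would lie in $S$ and be a root. Hence
\[\min P^*>2.\]
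If $x\ne0$ is the projection of $z\in N$, then $x-fx=z-fz$ is a nonzero vector of $V\cap N$. It is not a root, so $4\le|x-fx|^2\le4|x|^2$. Hence
\[\min P\ge1.\]
These two bounds contradict \eqref{eq:dual}, and the claim follows.

Thus $G\subset W(R)$, and consequently $R(-1)$ spans $S_\Q$. By Lemma \ref{lem:round}, each vector of $S_\Q\cap N^*$ is congruent modulo $R(-1)$ to some $y$ with $|y|^2\le2$. By hypothesis $y$ is zero or a root of $S$. So $S_\Q\cap N^*=R(-1)$.
\end{proof}

To identify invariant lattices in rank four we need one more observation.

\begin{lem}\label{lem:genus}
Let $R\ne A_1^4$ be a root lattice of rank four. An even positive definite lattice $M$ of rank four with $q_M\cong q_R$ is isometric to $R$.
\end{lem}
\begin{proof}
The lattice $R$ is $D_4$, $A_4$, $A_1\oplus A_3$, $A_2^2$ or $A_1^2\oplus A_2$, of determinant $4,5,8,9$ or $12$. So it is enough to show that $M$ is a root lattice. By (L3) the product of its successive minima is at most $48<2\cdot2\cdot4\cdot4$. Hence $M$ has three independent roots. By Lemma \ref{lem:round} their span $R'$ is primitive, and $M=R'+\Z x$, where the projection $y$ of $x$ to $R'_\Q$ has $y^2\le\frac32$. We have
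\[12\ge\det M=(x^2-y^2)\det R'.\]
Suppose that $x^2\ge4$. Then $\det R'\le4$, so $R'=A_3$ and $y^2\in\{0,\frac34,1\}$. This forces $x^2-y^2=3$ and $R=A_1^2\oplus A_2$. But then $(x-y)/3\in M^*$ has square $\frac13$, which is not a value of $q_R=[\frac12]^2\oplus[\frac23]$. So $x$ is a root.
\end{proof}

\begin{prop}\label{prop:alln}
Let $R$ be a positive definite lattice of rank $r$ and $G\subset O(R)$ a group without nonzero fixed vectors. Then $G$ acts symplectically on some manifold $X$ of Kummer $n$ type, with $S_G(X)\cong R(-1)$ equivariantly, if and only if
\begin{itemize}
\item[(i)] $R$ is a root lattice, $r\le4$ and $G\subset W^+(R)$, and
\item[(ii)] if $r=4$, then $R$ contains a vector $v$ of square $2n+2$ and divisibility one.
\end{itemize}
For $r\le3$, the lattice $T_G(X)$ has the signature and discriminant form of $R\oplus U^{3-r}\oplus\lat{-2n-2}$. For $r=4$, the lattices $T_G(X)$ that occur are the complements $v^\perp\subset R$ of the vectors in \textup{(ii)}.
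\end{prop}
\begin{proof}
Let $S\subset L=v^\perp\subset\Lambda$ be primitive and negative definite, and let $M$ be its complement in $\Lambda$. Since $L^*=\Lambda/\Z v$ and $M^*=\Lambda/S$, we have
\begin{equation}\label{eq:prim}
S_\Q\cap L^*=S\iff\Z v\oplus S\text{ is primitive in }\Lambda\iff(v,M)=\Z.
\end{equation}

Suppose that $G$ acts symplectically on $X$. Then $S=S_G(X)$ is orthogonal to the period and to a K\"ahler class. So it lies in $\NS(X)$, is negative definite of rank at most four, and contains no wall divisor. By Lemma \ref{lem:wall}(b) we may apply Lemma \ref{lem:key}. Thus $R$ is a root lattice, $G\subset W(R)$, and the conditions \eqref{eq:prim} hold. Reflections in roots act trivially on $A_L$, so Theorem \ref{thm:torelli} gives $G\subset W^+(R)$. As $T_G(X)$ is the complement of the primitive sublattice $\Z v\oplus S$ of $\Lambda$, its discriminant form is $q_R\oplus q_L$.

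If $r=4$, then $M$ is positive definite of rank four with $q_M\cong q_R$. For $R=A_1^4$ we would get $M^*=\frac12M$, contradicting $(v,M)=\Z$. So $M\cong R$ by Lemma \ref{lem:genus}. This proves (ii) and identifies $T_G(X)$.

Conversely, assume (i) and (ii), and put $S=R(-1)\subset\widehat R$. If $r\le3$, write $L=\widehat R\oplus U^{3-r}\oplus\lat{-2n-2}$. If $r=4$, write $L=v^\perp\subset\widehat R$; this is possible because primitive vectors of equal square in $U^4$ are equivalent. In both cases $S_\Q\cap L^*=S$, in the second by \eqref{eq:prim}. Choose a very general period in $(S^\perp)_\C$. It gives a manifold $X$ with $\NS(X)=S$. By Lemma \ref{lem:wall}(a), its K\"ahler cone is the whole positive cone. The group $W^+(R)$ acts trivially on $A_L$ and on $S^\perp$, which has signature $(3,*)$. It therefore fixes the period and a K\"ahler class, and Theorem \ref{thm:torelli} applies.
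\end{proof}

\begin{thm}\label{thm:symp}
Let $G\ne1$ be a finite symplectic group on a fourfold $X$ of Kummer type. Then $S_G(X)\cong R(-1)$, $G\subset W^+(R)$ and $T_G(X)\cong T$ for one row of the following table. Every row occurs with $G=W^+(R)$.
\end{thm}

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Rank & $R$ & $W^+(R)$ & $T$\\\hline\hline
2 & $A_1^2$ & $\Z/2$ & $U\oplus A_1^2\oplus\lat{-6}$\\\hline
2 & $A_2$ & $\Z/3$ & $U\oplus A_2\oplus\lat{-6}$\\\hline
3 & $A_1^3$ & $(\Z/2)^2$ & $A_1^3\oplus\lat{-6}$\\\hline
3 & $A_1\oplus A_2$ & $\mathfrak S_3$ & $A_1\oplus A_2\oplus\lat{-6}$\\\hline
3 & $A_3$ & $\mathfrak A_4$ & $A_3\oplus\lat{-6}$\\\hline
4 & $A_1^2\oplus A_2$ & $\Z/2\times\mathfrak S_3$ & $A_2(2)\oplus\lat6$\\\hline
4 & $A_1\oplus A_3$ & $\mathfrak S_4$ & $A_1^2\oplus\lat{12}$\\\hline
4 & $A_4$ & $\mathfrak A_5$ & $A_1\oplus\left(\begin{smallmatrix}2&-1\\-1&8\end{smallmatrix}\right)$\\\hline
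4 & $D_4$ & $(\Z/2)^3\rtimes\mathfrak A_4$ & $A_1\oplus A_2(2)$\\\hline
\end{tabular}
\end{center}

\begin{proof}
The group $W^+(A_1)$ is trivial. In higher rank $W^+(R)$ has no nonzero fixed vector, since a vector fixed by a product of two distinct reflections is orthogonal to both roots. For $r\le3$ the result now follows from Proposition \ref{prop:alln} and (L2), as $6\det R\le48$.

For $r=4$ we list the vectors of square six. Realise $A_3$ and $D_4$ as the vectors with even coordinate sum in $\Z^3$ and $\Z^4$, and $A_4$ as the vectors with sum zero in $\Z^5$. Let $\alpha,\alpha'$ generate the copies of $A_1$, and let $\beta,\beta'$ be simple roots of $A_2$.

The lattice $A_2$ has no vector of square four, and its vectors of square six have divisibility three. This excludes $A_2^2$. All vectors of $A_1^4$ have even divisibility, and so does $\alpha+(2,0,0)\in A_1\oplus A_3$. The only way to write $6$ as a sum of at most five nonzero squares is $4+1+1$. Up to isometry this leaves the following vectors, each of divisibility one.

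\begin{center}\small
\begin{tabular}{|c|c|c|}\hline
$R$ & $v$ & Basis of $v^\perp$\\\hline\hline
$A_1^2\oplus A_2$ & $\alpha+\alpha'+\beta$ & $\alpha-\alpha'$,\ \ $\alpha'-\beta$,\ \ $\beta+2\beta'$\\\hline
$A_1\oplus A_3$ & $(2,1,1)$ & $\alpha$,\ \ $(0,1,-1)$,\ \ $(2,-2,-2)$\\\hline
$A_4$ & $(2,-1,-1,0,0)$ & $(0,1,-1,0,0)$,\ \ $(0,0,0,1,-1)$,\ \ $(1,1,1,-2,-1)$\\\hline
$D_4$ & $(2,1,1,0)$ & $(0,1,-1,0)$,\ \ $(0,0,0,2)$,\ \ $(1,-1,-1,-1)$\\\hline
\end{tabular}
\end{center}

Each triple has the Gram matrix stated in the theorem. It is a basis because its determinant is $6\det R=\det v^\perp$.
\end{proof}

\begin{rem}\label{rem:symp}
The table in \cite[\S5]{MTW} has a second row for $\mathfrak A_5$, with $T=A_2\oplus\lat{10}$. It does not occur: the discriminant form of this lattice has $3$-part $[\frac23]$, while that of $q_{A_4}\oplus q_L$ is $[-\frac23]$. The Gram matrix given there for $D_4$ becomes that of $A_2(2)\oplus A_1$ when $e_3$ is replaced by $e_3-2e_1-e_2$.
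\end{rem}

\section{Higher dimensions}

Proposition \ref{prop:alln} settles each dimension separately. Letting $n$ vary gives the last theorem of \cite{MTW}.

\begin{thm}\label{thm:e8}
Let $G\subset SO(E_8)$ and $R=S_G(E_8)$. Then $G$ acts symplectically on a manifold $X$ of Kummer $n$ type for some $n$, with $S_G(X)\cong R(-1)$, if and only if
\[\rk R\le4\qquad\text{and}\qquad\rk R+l(A_R)<8.\]
The isometry can then be chosen $G$-equivariant, and $n\in\{2,3\}$. Every finite symplectic group on a manifold of Kummer type arises in this way.
\end{thm}
\begin{proof}
Among root lattices of rank at most four, the second inequality fails only for $A_1^4$, which has no vector of divisibility one. So the conditions are necessary by Proposition \ref{prop:alln}.

Assume that they hold. The hypothesis of Lemma \ref{lem:key} on short vectors is automatic for the unimodular lattice $E_8(-1)$. Hence $R$ is a root lattice other than $A_1^4$, and $G\subset W^+(R)$. If $R\ne A_2^2$, Proposition \ref{prop:alln} applies with $n=2$, by the proof of Theorem \ref{thm:symp}. If $R=A_2^2$, it applies with $n=3$: the vector $(\beta,\beta+2\beta')$ has square eight and divisibility one.

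The last assertion follows from Proposition \ref{prop:alln}(i), because the Dynkin diagram of every root lattice of rank at most four is a subdiagram of that of $E_8$.
\end{proof}

\begin{rem}\label{rem:e8}
The condition $\rk R\le4$ is in force in the tables of \cite[\S5]{MTW}, but is left out of the final theorem there. It is needed. The group $W^+(A_5)\subset SO(E_8)$ has $\rk R+l(A_R)=6$, yet $L$ has no negative definite sublattice of rank five.
\end{rem}

\end{document}
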